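# Transit Orbits in the Restricted Three-Body Problem above the First Critical Energy Value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Between the first two critical energy values of the planar circular restricted three-body problem, a spacecraft can leave the Moon through the neck at the first Lagrange point. We determine how far towards the Earth it can travel when the mass ratio $\mu$ is small. It never gets farther than $O(\mu^{1/4})$ inside the orbit of the Moon. Outside a window of energies whose relative length tends to zero, infinitely many symmetric periodic transit orbits attain this order, and the fastest such transfer takes a time of order $\mu^{-1/2}$. The main step is a non-perturbative study of Hill's lunar problem at its critical energy, which uses no numerical integration.

**Keywords:** Celestial Mechanics · Transit Orbits · Hill's Lunar Problem · Invariant Tori

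**Mathematics Subject Classification:** 70F07 · 37J40 · 70F15

## 1 Introduction

In the planar circular restricted three-body problem (R3BP), a massless spacecraft is attracted by two primaries that rotate uniformly at unit distance from each other. We call them the Earth and the Moon, with masses $1-\mu$ and $\mu$. Below the first critical value $H(L_1)$ of the energy, a spacecraft near the Moon stays in a small region around it. For energies between $H(L_1)$ and $H(L_2)$, a neck at the Lagrange point $L_1$ joins this region to the one around the Earth.

Kang and Ruck [KR25] used the contact geometry of these levels, which goes back to [AFKP12], to find symmetric consecutive collision orbits with each primary slightly above $H(L_1)$. As an ultimate goal of this line of research they name the existence of orbits that leave one primary and get to the other. Conley [Con68] showed that there are orbits crossing the neck; see also [Moe05]. Where they go afterwards is a global question. For small $\mu$, McGehee [McG69] showed that an invariant torus keeps them away from the Earth. Llibre, Martínez and Simó [LMS85] followed them for one turn around the Earth, using constants of Hill's problem that were obtained numerically. Recently Liu and Salomão [LS26] constructed finite energy foliations and homoclinic orbits for small $\mu$ in the whole range between $H(L_1)$ and $H(L_2)$. These results do not say how far a transit orbit gets.

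We answer this question up to constant factors. The *lobe* is the component around the Moon of the Hill region at energy $H(L_1)$, without its boundary. The *depth* of an orbit $q(t)$ is $\sup_t(1-|q(t)-q^E|)$, where $q^E$ is the position of the Earth. Thus an orbit that reaches the Earth has depth $1$. Orbits are continued through collisions by regularization.

**Theorem A.** *There are constants $K_1,K_2,\mu_0>0$ such that the following hold for $0<\mu<\mu_0$ and every energy $c\in(H(L_1),H(L_2))$.*

1. *Every orbit that meets the lobe has depth at most $K_2\mu^{1/4}$.*
2. *If $c\ge H(L_1)+\mu^{4/3}|\log\mu|^3$, there are infinitely many symmetric periodic orbits that meet the lobe and have depth at least $K_1\mu^{1/4}$. The least time needed to go from the lobe to this depth lies between two constant multiples of $\mu^{-1/2}$.*

*Moreover, given $\epsilon>0$, every interval $[\mu_*,(1+\epsilon)\mu_*]$ with $\mu_*$ small enough contains an open set of mass ratios for which orbits from the lobe reach depth $K_1\mu^{1/4}$ at all energies sufficiently close to $H(L_1)$ from above.*

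The statements are proved in Corollaries 2.2, 4.5, 4.6 and 4.8. Since $H(L_2)-H(L_1)\sim\frac23\mu$, the condition in (2) excludes only a fraction $O(\mu^{1/3}|\log\mu|^3)$ of the energies. The theorem concerns small $\mu$ only, and its constants are not explicit.

Part (1) is a quantitative form of McGehee's barrier. The exponent is predicted by the resonance overlap heuristics of Chirikov [Chi79] and Wisdom [Wis80], in the form given by Mustill and Wyatt [MW12]. The picture of a kick at each conjunction with the Moon, followed by a strong twist, is that of the encounter maps in [HP86, DQT89]. Ross and Scheeres [RS07] used such a map to explore transit orbits numerically. All these descriptions are perturbative and apply only at distances much larger than $\mu^{1/3}$ from the Moon. A transit orbit, however, starts at a distance of order $\mu^{1/3}$. There the limit system is Hill's problem, which has no small parameter, and a single barrier in this region would make (2) false. Our main contribution is to show that there is none.

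The proof goes as follows. Section 2 contains the basic estimates and the upper bound. In Section 3 we study Hill's problem through the distance $b$ between the guiding center of the spacecraft and the orbit of the Moon. We show that the orbit leaving the Lagrange point escapes with $b>2.88$. We also show that, starting from any value $b\ge 2.88$, a suitable conjunction increases $b$. In Section 4 we follow an arc of transit orbits. The twist between two conjunctions wraps the arc around the circle of phases, so a subarc meets the next conjunction in a favorable phase. This can be repeated until the depth is of order $\mu^{1/4}$.

## 2 Elements near the Orbit of the Moon

We identify $\mathbb R^2$ with $\mathbb C$ and put $q^E=-\mu$, $q^M=1-\mu$. In the rotating frame the Hamiltonian is
$$H(q,p)=\tfrac12|p|^2+p_1q_2-p_2q_1-\frac{1-\mu}{|q-q^E|}-\frac{\mu}{|q-q^M|}.$$
The reflection $\mathcal R(q,p)=(\bar q,-\bar p)$ reverses the flow, and an orbit is *symmetric* if it is $\mathcal R$-invariant. The lobe has diameter $O(\mu^{1/3})$. With $\Gamma=3^{4/3}=4.3267\ldots$ one has (see [LS26])
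$$H(L_1)=-\tfrac32-\tfrac\Gamma2\mu^{2/3}+O(\mu),\qquad H(L_2)-H(L_1)=\tfrac23\mu+O(\mu^{4/3}).$$
Throughout, $H(L_1)\le c<H(L_2)$ and $\mu$ is small. Implied constants do not depend on $\mu$, $c$ or the orbit. We write $f\asymp g$ if $f/g$ lies between two positive constants.

### 2.1 Poincaré variables

Put $Q=q-q^E$, $P=p+i\mu$ and $h=H+\frac32+\frac{\mu^2}2$. On our levels $h=-(\frac\Gamma2+o(1))\mu^{2/3}<0$, and
$$h=\tfrac12|\dot Q|^2-\Big(\tfrac12|Q|^2+\frac1{|Q|}-\frac32\Big)-\mu R,\qquad R=\frac1{|Q-1|}-\frac1{|Q|}-\operatorname{Re}Q.\tag{2.1}$$
Let $a$, $\mathsf e$ and $\ell$ be the semi-major axis, eccentricity and mean anomaly for the Kepler Hamiltonian $\frac12|P|^2-1/|Q|$. Let $\lambda$ be the mean longitude, measured from the direction of the Moon. Set
$$D=1-\sqrt a,\qquad I=\sqrt a\,\big(1-\sqrt{1-\mathsf e^2}\big),\qquad \zeta=\sqrt{2I}\,e^{i\ell}.$$
Then $(D,\lambda,\zeta)$ are analytic coordinates near the circular orbit of radius one. The pairs $(1-D,\lambda)$ and $(I,\ell-\lambda)$ are canonical, and $\mathcal R$ acts by $(D,-\lambda,\bar\zeta)$. We have
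$$Q=e^{i\lambda}\big(1-2D-\operatorname{Re}\zeta+2i\operatorname{Im}\zeta+O(D^2+|\zeta|^2)\big),\tag{2.2}$$
where the bracket does not depend on $\lambda$, and
$$h=I-F(D)-\mu R,\qquad F(D)=\frac1{2(1-D)^2}-D-\frac12=\tfrac32D^2+O(D^3).\tag{2.3}$$
With $\nu=F'=3D+O(D^2)$, the equations of motion give
$$\dot\lambda=\nu(D)+\mu\,\partial_DR,\qquad \frac{dI}{d\lambda}=\frac{\mu\,\partial_\ell R}{\dot\lambda},\qquad\frac{d\ell}{d\lambda}=1+\frac{1-\mu\,\partial_IR}{\dot\lambda}.\tag{2.4}$$
If $D$ is solved from (2.3) as a function of $(I,\ell,\lambda)$, the last two equations form a Hamiltonian system with time $\lambda$ and Hamiltonian $D+I$. We call $\lambda\in2\pi\mathbb Z$ a *conjunction* and $\lambda\in\pi+2\pi\mathbb Z$ an *opposition*.

Fix a small $D_1>0$ and let
$$\mathcal U=\{0<D\le D_1,\ |\zeta|\le1.8D\},\qquad d=D+\operatorname{dist}(\lambda,2\pi\mathbb Z).$$
On $\mathcal U$, formula (2.2) gives $1-|Q|\ge D/10$, and hence $|Q-1|\asymp d$. Therefore
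$$\text{the derivatives of }R\text{ of order }k\ge0\text{ in }(D,\lambda,\zeta)\text{ are }O(d^{-k-1}).\tag{2.5}$$
Suppose that $\mu/(dD^2)$ is small. Then $\dot\lambda\asymp D$, and (2.3) gives $|\zeta|^2\le3.1D^2$. So an orbit cannot leave $\mathcal U$ through $|\zeta|=1.8D$.

We measure the progress of an orbit by
$$J=I-h.$$
Define $D_J>0$ by $F(D_J)=J$, and put $\Omega(J)=1+1/\nu(D_J)$. Then
$$\Omega'(J)=-\frac{1+O(D_J)}{9D_J^3}.$$
If $\mu/(dD^2)$ is small and $|\zeta|\asymp D\asymp\delta$, then (2.3)–(2.5) give
$$D=D_J+O\Big(\frac{\mu}{\delta d}\Big),\qquad\frac{dJ}{d\lambda}=O\Big(\frac\mu{d^2}\Big),\qquad\frac{d\ell}{d\lambda}=\Omega(J)+O\Big(\frac{\mu}{\delta^3d}\Big).\tag{2.6}$$

### 2.2 An invariant torus

**Proposition 2.1.** *Let $K$ be a large constant and $D_0=K\mu^{1/4}$. For small $\mu$, the energy level contains an invariant torus in $\mathcal U$ on which $J=F(D_0)+O(D_0^3)$. It separates the smaller values of $J$ from the larger ones.*

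*Proof.* Put $u=(J-F(D_0))/D_0^3$. For bounded $u$ we have $|\zeta|=(\sqrt3+o(1))D_0$. Moreover $\int d^{-2}d\lambda=O(1/D_0)$ and $\int d^{-1}d\lambda=O(|\log\mu|)$ over one period. By (2.6), the map from one opposition to the next is
$$(\ell,u)\mapsto\big(\ell+\alpha-\tfrac{2\pi}9u+f_1,\ u+f_2\big),\qquad f_1,f_2=O(K^{-4})+o(1),$$
where $\alpha$ is a constant.

These bounds also hold for complex $(\ell,u)$ with $|\operatorname{Re}u|\le10$ and imaginary parts below a small fixed constant. Indeed, such imaginary parts change $Q-1$ and $\bar Q-1$ by less than half their modulus, so (2.5) and (2.6) persist.

The map is exact symplectic. The range of $\alpha-\frac{2\pi}9u$ contains an interval $[2\pi k,2\pi(k+1)]$, so the size of $\alpha$ plays no role. Moser's twist theorem [SM71, §32] states that an analytic map $(\ell,y)\mapsto(\ell+y+f_1,y+f_2)$ with the intersection property has an essential invariant curve in a given annulus, provided $f_1,f_2$ are small enough on a given complex neighborhood. This applies for large $K$. The orbits through the curve form the torus. ∎

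**Corollary 2.2.** *An orbit that meets the lobe has depth at most $8K\mu^{1/4}$.*

*Proof.* Write $t_0=1-|Q|$ and suppose that $t_0\asymp\mu^{1/4}$. Then (2.1) gives $|\dot Q|\le(\sqrt3+o(1))t_0$. Linearizing (2.2) and its time derivative gives $D=2t_0-v+O(t_0^2)$, where $v$ is the tangential component of $\dot Q$. Hence
$$t_0/4<D<4t_0,\tag{2.7}$$
and the point lies in $\mathcal U$ by (2.3).

An orbit from the lobe with larger depth would cross the annulus $D_0/8\le t_0\le8D_0$. It would then pass within $\mathcal U$ from $D<D_0/2$ to $D>2D_0$. Since $J=F(D)+o(D_0^2)$ there, it would cross the torus. ∎

## 3 Hill's Problem at the Critical Energy

Write $Q-1=\mu^{1/3}(-x+iy)$ and $r^2=x^2+y^2$, so that $x$ points towards the Earth. On compact sets with $r\ne0$, the flow on our energy levels converges with all derivatives, as $\mu\to0$, to Hill's problem
$$\ddot x+2\dot y=3x-\frac x{r^3},\qquad\ddot y-2\dot x=-\frac y{r^3},\qquad\dot x^2+\dot y^2=3x^2+\frac2r-\Gamma.\tag{3.1}$$
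Introduce
$$b=4x-2\dot y,\qquad Z=y+2\dot x,\qquad w=x-b-i\dot x.$$
By (2.2) and its time derivative, on compact sets,
$$(D,\lambda,\zeta)=\mu^{1/3}(b/2,\,Z,\,w)+O(\mu^{2/3}).\tag{3.2}$$
The equations (3.1) become
$$\ddot x+x=b-\frac x{r^3},\quad\dot y=2x-\frac b2,\quad\dot b=\frac{2y}{r^3},\quad\dot Z=\frac32b-\frac{2x}{r^3},\quad|w|^2=\frac34b^2+\frac2r-\Gamma.\tag{3.3}$$

The Lagrange point is the rest point at $(x_L,0)$, where $x_L=3^{-1/3}=0.6933\ldots$. Let $\Sigma$ be the part of the energy level where $\xi:=x-x_L>0$. It is invariant. On $\Sigma$,
$$\dot x^2+\dot y^2\le3x^2+\frac2x-\Gamma=\xi^2\Big(3+\frac{6x_L}x\Big)\le9\xi^2.\tag{3.4}$$
All decimal numbers below come from evaluating explicit elementary expressions.

### 3.1 The orbit leaving the Lagrange point

**Lemma 3.1.** *On $\Sigma$ we have $\dot Z\ge0.8\,\xi$.*

*Proof.* Put $u=x_L/x$. By (3.4), $b\ge4x-2\xi\sqrt{3+6u}$. Since $6x-2/x^2=6\xi(1+u+u^2)$, we obtain
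$$\dot Z\ge\xi\big(6(1+u+u^2)-3\sqrt{3+6u}\big)\ge(6-3\sqrt3)(1+u)\,\xi.\qquad∎$$

If $r<1$, then $|Z|\le\sqrt{1-x_L^2}+6(1-x_L)<2.6$. So $Z\ge2.6$ implies $r\ge1$. In that case $x>0.88$ by the energy relation, and $\dot Z$ is bounded below. Also $|Z|\le7r$ on $\Sigma$. Consequently, along an orbit that reaches $Z=2.6$, we have $Z\to\infty$ and $db/dZ=O(Z^{-2})$. The same holds in negative time. Thus $b$ has limits $b_\pm$ along such orbits, and
$$b=b_\pm+O(1/|Z|),\qquad|w|^2=\tfrac34b_\pm^2-\Gamma+O(1/|Z|)\qquad\text{as }Z\to\pm\infty.\tag{3.5}$$
These estimates are locally uniform, so $b_\pm$ depend continuously on the orbit.

**Lemma 3.2.** *Put $\mathcal E=Z-\frac32(b-4x_L)$. Suppose that at some time an orbit in $\Sigma$ has $y>0$, $b\ge2.6$, $Z\ge2.6$ and $\mathcal E>0$. Then $y>0$ at all later times.*

*Proof.* At later times $r\ge1$. While $y\ge0$, the function $b$ increases, and
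$$\dot{\mathcal E}=\tfrac32b-\frac{2x+3y}{r^3}\ge\tfrac32b-\frac{\sqrt{13}}{r^2}>0.$$
At a first zero of $y$ we would have $\dot y\le0$, and hence $b\ge4x$. Then $Z=2\dot x\le6\xi\le\frac32(b-4x_L)$, which contradicts $\mathcal E>0$. ∎

**Proposition 3.3.** *Along the unstable orbit of the Lagrange point in $\Sigma$, we have $y>0$ and $Z\to\infty$, and $b$ tends to a limit $b_u>2.89$.*

*Proof.* The unstable eigenvalue $\Lambda$ satisfies $\Lambda^2=1+2\sqrt7$, and its eigenvector has $y/\xi=(9-\Lambda^2)/(2\Lambda)>0$. Put $X=x/x_L$ and $B=b-4x_L$. Consider the maximal time interval starting at $-\infty$ on which $y>0$, $\dot x>0$ and $X<3$.

On this interval $B>0$, so $\ddot x\ge4x_L-x-x^{-2}$. Multiplying by $\dot x$ and integrating gives
$$\dot x\ge\xi/G(X),\qquad G(X)=\sqrt{X/(6-X)}.$$
Since $\dot y=2\xi-B/2\le2\xi$ and $G$ is increasing, $y\le2G(X)\xi$. Therefore
$$\frac{dB}{d\xi}=\frac{2y}{r^3\dot x}\le\frac{4G^2}{x^3}=\frac{12}{X^2(6-X)}\le\min\Big\{\frac{12}5,\frac4{X^2}\Big\}.$$
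It follows that $B\le2.4\,\xi$ and $\dot y\ge0.8\,\xi$. So the interval ends at $X=3$. At that time $Z>2\dot x\ge4x_L>2.6$ and $B\le\frac83x_L$, whence $\mathcal E>0$. Lemma 3.2 gives $y>0$ for all time, so $b$ is increasing.

For the lower bound, (3.4) gives $dy/d\xi\ge\frac4{15}$, and hence $dB/d\xi\ge\frac8{45}r^{-3}$. For $v=X-1\in[0,1]$ we have $y\le\sqrt2\,\xi$, so $r^2\le x_L^2(1+2v+3v^2)$. Thus
$$b_u-4x_L\ge\frac{8}{45x_L^2}\int_0^1\frac{dv}{(1+2v+3v^2)^{3/2}}=\frac8{45x_L^2}\Big(\frac2{\sqrt6}-\frac12\Big)>0.117.$$
Since $4x_L>2.773$, the claim follows. ∎

### 3.2 A family of test orbits

For $s\ge2.6$ and $0\le\theta\le\frac\pi2$, let $\gamma_{s,\theta}$ be the orbit in $\Sigma$ with
$$y=0,\qquad b=s,\qquad w=\rho e^{i\theta}\qquad\text{at }t=0.$$
Here $\rho>0$ is the unique solution of $\rho^2=\frac34s^2+2/(s+\rho\cos\theta)-\Gamma$. Writing $\varepsilon=\rho/s$, this equation gives
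$$\rho^2\le\tfrac34s^2-3.55,\qquad0.41\le\varepsilon\le\tfrac{\sqrt3}2,\qquad\varepsilon\ge0.47\ \text{ if }\theta=\tfrac\pi2.\tag{3.6}$$

**Proposition 3.4.** *The test orbits have the following properties.*

* (a) *The coordinate $y$ has the sign of $t$, and $Z\to\pm\infty$ as $t\to\pm\infty$. In particular $b\ge s$ and $w\ne0$ along the whole orbit.*
* (b) *We have $b_-(2.6,\theta)<2.876$ for all $\theta$.*
* (c) *We have $b_+=b_-$ for $\theta=0$, and $b_+>b_-$ for $\theta=\frac\pi2$.*

*Proof.* Consider an orbit with $y=0$, $b=s$, $x=s+u$ and $\dot x=v$ at time zero. Variation of constants in (3.3) gives
$$\begin{aligned}x&=s+u\cos t+v\sin t+\int_0^t\frac{2(1-\cos\tau)\,y-x\sin\tau}{r^3}\,dt',\\ y&=\tfrac32st+2u\sin t+2v(1-\cos t)+\int_0^t\frac{(3\tau-4\sin\tau)\,y-2(1-\cos\tau)\,x}{r^3}\,dt'.\end{aligned}\tag{3.7}$$
Here $\tau=t-t'$, and $x,y,r$ in the integrands are evaluated at $t'$. The future of $\gamma_{s,\theta}$ corresponds to $(u,v)=\rho(\cos\theta,-\sin\theta)$. Its past, after reflection, corresponds to $(u,v)=\rho(\cos\theta,\sin\theta)$.

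In *normalized units* we divide all lengths by $s$. This puts a factor $\kappa=s^{-3}\le0.057$ in front of the integrals. Let $A_+$ and $A_-$ be the values of $\int_0^\infty y\,r^{-3}dt$ in these units for the future and for the reflected past. Then $b_\pm=s+2A_\pm/s^2$.

*Step 1: the past.* We use normalized units, so $u,v\ge0$ and $u^2+v^2=\varepsilon^2$. Suppose that $y\ge0$ and $\int r^{-2}dt\le1.5$ up to time $t$. We have
$$3\tau-4\sin\tau\ge-\tau,\qquad2(1-\cos\tau)\le1.45\,\tau,\qquad y+1.45x\le1.77\,r.$$
So the integral terms in (3.7) are at least $-0.086\,t$ for $x$ and at least $-0.16\,t$ for $y$. Using (3.6) we obtain $x\ge1+0.135\,t$ on $[0,1]$, and
$$y\ge\begin{cases}1.34\,t&\text{on }[0,\pi],\\1.34\,t+0.37&\text{on }[1,2.6],\\1.34\,t-1.74&\text{on }[\pi,\infty).\end{cases}$$
These bounds give $\int_0^1x^{-2}dt<0.882$ and $\int_1^\infty y^{-2}dt<0.59$. The sum is less than $1.5$ and $y$ stays positive, so the bounds hold for all $t>0$. In particular $r\to\infty$, and then $Z\to\infty$ by Lemma 3.1.

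Since $y/r^3\le\min\{0.385\,x^{-2},\,y^{-2}\}$, we get $A_-<0.93$. This proves (b), as $2.6+1.86/2.6^2<2.876$.

If $\theta=\frac\pi2$, then $u=0$ and $v\ge0.47$. In this case $x\ge1+0.3\,t$ on $[0,1]$, $y\ge1.72\,t$ on $[1,4]$, and $y\ge1.34\,t$ for all $t$. Hence
$$A_-\le\frac{0.385}{1.3}+\frac{0.75}{1.72^2}+\frac1{4\cdot1.34^2}<0.69.\tag{3.8}$$

*Step 2: the future.* We return to the original units. The non-integral terms of (3.7) are at least $s-\rho\sin t$ for $t\le\frac\pi2$, and at least $\frac32st-2\rho(1-\cos t)$ for $t\le\pi$, respectively. By (3.6),
$$\alpha s-\beta\rho\ge1.88\sqrt{\tfrac43\alpha^2-\beta^2}\qquad\text{whenever }0\le\beta\le\tfrac2{\sqrt3}\alpha.$$
Suppose that $y\ge0$ and $r\ge2$ up to a time $t\le2.4$. Then the integral terms are at least $-(1-\cos t)/4$ and $-p(t)/4$, where
$$p(t)=2(t-\sin t)+\min\{t^2/2,\ 0.4\}.$$
The minimum bounds the integral of the positive part of $4\sin\tau-3\tau$.

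On $[0,1.5]$ we have $p\le0.94\,t$ and $2(1-\cos t)\le1.24\,t$. On $[1.5,2.4]$ we have $p\le1.61\,t$. Therefore
$$y\ge2.03\,t\ \text{ on }[0,1.5],\qquad y\ge1.37\,t\ \text{ on }[1.5,2.4],\qquad x\ge2.17-1.21\,t^2\ \text{ on }[0,1].$$
These imply $r>2$ and $y>0$ for $t>0$, so they hold up to $t=2.4$.

On this interval $\dot Z\ge1.5s-0.5$ and $\dot{\mathcal E}\ge1.5s-0.91$, while $Z(0)\ge-1.74\,s$. So at $t=2.4$ we have $Z\ge1.86\,s-1.2>2.6$ and $\mathcal E>0.36\,s>0$. Lemma 3.2 completes the proof of (a).

*Step 3: the gain.* For $\theta=0$ the orbit is symmetric, so $b_+=b_-$. Let $\theta=\frac\pi2$, use normalized units, and assume $A_+\le0.69$. Then $2\kappa A_+\le0.08$. On $[0,2.4]$, formula (3.7) gives
$$x\le1-0.47\sin t+0.08(1-\cos t),$$
$$y\le1.5\,t-0.94(1-\cos t)+0.08\max\{0,\ 1.5\,t-2\sin t\}.$$
The first bound is convex in $t$ and the second is increasing. Step 2 gives
$$y\ge1.5\,t-1.733(1-\cos t)-p(t)/10.4.$$
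The function $y/r^3$ is decreasing in $x>0$. In $y>0$ it first increases and then decreases. Evaluating at the endpoints, we obtain the following bounds.

| $t\in$ | $[0.4,0.8]$ | $[0.8,1.2]$ | $[1.2,1.6]$ | $[1.6,2]$ | $[2,2.4]$ |
|---|---|---|---|---|---|
| $x\le$ | 0.824 | 0.688 | 0.613 | 0.686 | 0.822 |
| $y\le$ | 0.915 | 1.201 | 1.465 | 1.764 | 2.147 |
| $y\ge$ | 0.37 | 0.37 | 0.17 | 0.17 | 0.17 |
| $y/r^3\ge$ | 0.49 | 0.45 | 0.365 | 0.26 | 0.175 |

Thus $A_+\ge0.4\cdot1.74=0.696$, a contradiction. Hence $A_+>0.69>A_-$ by (3.8), which proves (c). ∎

**Remark 3.5.** The estimates in Steps 1 and 3 remain valid for $\kappa=0$ and $\varepsilon=\sqrt3/2$. Define
$$k(\varphi)=\frac32\int_{\mathbb R}\frac{y}{r^3}\,dt\quad\text{along}\quad x=1+\tfrac{\sqrt3}2\cos(t+\varphi),\quad y=\tfrac32t+\sqrt3\sin(t+\varphi).$$
Then $k(0)=0$ by symmetry. For $\varphi_1=\frac\pi2+\frac2{\sqrt3}$ this curve is, after a shift of time, the limiting test orbit with $\theta=\frac\pi2$. Hence $k(\varphi_1)=\frac32(A_+-A_-)>0$.

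## 4 Transit Orbits and Repeated Conjunctions

We return to the R3BP. An *arc* is a continuous family of orbits parametrized by a compact interval. Angles are lifted continuously along arcs, and the *oscillation* of a function is its maximum minus its minimum. We often write $J=\frac38\delta^2$, so that $\delta$ is approximately $1-a$.

### 4.1 Passing conjunctions

**Lemma 4.1.** *There is a constant $N_0$ with the following property. Let $2.7\mu^{1/3}\le\delta\le2\mu^{1/4}$ and $N_0\delta\le\lambda_1\le\pi\le\lambda_2\le2\pi-N_0\delta$. Suppose that an orbit lies in $\mathcal U$ and has $J=\frac38\delta^2$ at some $\lambda\in[\lambda_1,\lambda_2]$. Then it stays in $\mathcal U$ on this whole interval, and*
$$J(\lambda)=J(\pi)+O(\mu/d),\tag{4.1}$$
$$\ell(\lambda_2)-\ell(\lambda_1)=(\lambda_2-\lambda_1)\,\Omega(J(\pi))+O\big(\mu|\log\mu|/\delta^3\big).\tag{4.2}$$

*Proof.* At the given point, $I=J+h\ge0.07\,\delta^2$. For large $N_0$ the ratio $\mu/(d\delta^2)$ is small on the interval. So (2.6) applies as long as $J$ stays close to $\frac38\delta^2$. Integrating its second estimate shows that $J$ does stay close, and gives (4.1). Since $\Omega'=O(\delta^{-3})$, the third estimate then gives (4.2). ∎

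**Lemma 4.2.** *There is a constant $b_1$, and for each of the two ranges*
$$2.88\le\delta/\mu^{1/3}\le b_1,\qquad b_1\mu^{1/3}\le\delta\le\mu^{1/4},$$
*there are positive constants $g\le1$, $\sigma$, $N\ge4N_0$, $m$ and $C_0$ with the following property for small $\mu$.*

*Consider an arc in $\mathcal U$ on which $|J(-\pi)-\frac38\delta^2|\le\sigma\mu/\delta$ and $\ell(-N\delta)$ has oscillation at least $m$. It has a subarc whose orbits reach $\lambda=\pi$, on which the gain*
$$\mathcal G=\frac\delta\mu\Big(J(\pi)-\frac38\delta^2\Big)$$
*ranges exactly over $[g,2g]$ and $\ell(N\delta)$ has oscillation at most $C_0$.*

*Proof.* Put $b_*=\delta/\mu^{1/3}$. It is enough to find a subarc on which $\mathcal G$ is defined, takes a value below $g$ and a value above $2g$, and on which $\ell(N\delta)$ has bounded oscillation.

*Case 1: $b_*\ge b_1$.* In this case $o(1)$ refers to $b_1\to\infty$ and $\mu\to0$, with $N$ fixed. Write $\lambda=\delta\tau$ and $\zeta=\delta\omega$. For $|\tau|\le N$, formulas (2.2)–(2.6) give $D=(\frac12+o(1))\delta$ and
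$$\omega=\tfrac{\sqrt3}2e^{i(\varphi+2\tau/3)}+o(1),\qquad\frac{dJ}{d\tau}=\frac{2\mu}{3\delta}\big(\partial_\ell V+o(1)\big).$$
Here $\varphi=\ell(-N\delta)+\frac23N$ and
$$V(\tau,\omega)=\big((1+\operatorname{Re}\omega)^2+(\tau+2\operatorname{Im}\omega)^2\big)^{-1/2}.$$
Along the limit curve, $\frac23\partial_\ell V+\partial_\tau V$ is the total derivative of $V$, and $V$ vanishes at both ends. So $\frac23\int\partial_\ell V\,d\tau=-\int\partial_\tau V\,d\tau=k(\varphi)$, with $k$ as in Remark 3.5. Together with (4.1), this gives
$$\mathcal G=k(\varphi)+O(\sigma+1/N)+o(1).$$
Take $g=\min\{1,k(\varphi_1)/4\}$. Then choose $\sigma$ small and $N$ large, and finally $b_1$ large. A subarc on which $\varphi$ ranges over an interval of length $2\pi$ has the required properties, since $\ell(N\delta)=\varphi+\frac23N+o(1)$.

*Case 2: $2.88\le b_*\le b_1$.* We use the test orbits with $(s,\theta)\in[2.6,b_1+1]\times[0,\frac\pi2]$. By Proposition 3.4(c) and compactness, the function
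$$\mathcal G_0(s,\theta)=\tfrac38b_*(b_+^2-b_-^2)$$
vanishes for $\theta=0$ and is at least $4g$ for $\theta=\frac\pi2$, for some $g\in(0,1]$.

Let $w_{\rm in}(s,\theta)$ be the value of $w$ where the test orbit crosses $Z=-Nb_*$. Let $\omega(u)$ be the value of $\zeta/\mu^{1/3}$ at $\lambda=-N\delta$ on the orbit of the arc with parameter $u$. By (3.5) and (4.1),
$$|w_{\rm in}|^2=\tfrac34b_-^2-\Gamma+O(1/N),\qquad|\omega|^2=\tfrac34b_*^2-\Gamma+O(\sigma+1/N)+o(1).$$
We have $b_-<2.876$ for $s=2.6$, and $b_-\ge b_1+1$ for $s=b_1+1$. Choose $N$ large and $\sigma$ small. Then $|w_{\rm in}|-|\omega|$ is negative for $s=2.6$ and positive for $s=b_1+1$.

By Proposition 3.4(a), $\arg w_{\rm in}$ is a continuous function on the rectangle. If $m$ is large, we can choose a subarc and a lift such that $\arg\omega$ has bounded oscillation, lies below the range of $\arg w_{\rm in}$ at one end, and lies above it at the other. For every $\theta$, the map
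$$(s,u)\mapsto\big(|w_{\rm in}(s,\theta)|-|\omega(u)|,\ \arg\omega(u)-\arg w_{\rm in}(s,\theta)\big)$$
then has no zero on the boundary of its rectangular domain and has degree $\pm1$. By the Leray–Schauder continuation theorem [LS34], there is a connected set of zeros $(s,u,\theta)$ that meets both $\theta=0$ and $\theta=\frac\pi2$. Its projection to the $u$-axis is a subarc.

Each orbit of this subarc enters the window $|\lambda|\le N\delta$ within $o(1)$ of a test orbit, in the scaled coordinates. Indeed, on the entrance section $b$ is determined by $w$ and the energy. By (3.2) and the convergence to Hill's problem, the orbit follows the test orbit with error $o(1)$ until $\lambda=N\delta$. Applying (3.5) and Lemma 4.1 once more, we find
$$\mathcal G=\mathcal G_0(s,\theta)+O(\sigma+1/N)+o(1).$$
So $\mathcal G$ takes a value below $g$ and a value above $2g$. Finally, the change of $\arg w$ across the window is bounded on the compact family of test orbits. This bounds the oscillation of $\ell(N\delta)$. ∎

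From now on $m\ge2\pi$ and $C_0\ge1$ denote constants that work in both ranges. For a large constant $M$ put
$$S(\delta)=M\big(\delta^3+\mu|\log\mu|\big).$$
After a shift of $\lambda$ by a multiple of $2\pi$, we call an arc *admissible of size* $\delta\ge2.88\mu^{1/3}$ if it has two properties:

* $J(\pi)$ ranges exactly over $[\frac38\delta^2,\frac38\delta^2+S(\delta)]$;
* for some $\lambda_1\in[2N_0\delta,1]$, the arc lies in $\mathcal U$ for $\lambda\in[\lambda_1,\pi]$, and $\ell(\lambda_1)$ has oscillation at most $C_0$.

**Proposition 4.3.** *There is $K_1>0$ such that, for small $\mu$, every admissible arc of size at most $2K_1\mu^{1/4}$ contains a symmetric orbit of depth greater than $K_1\mu^{1/4}$. This depth is reached within time $O(\mu^{-1/2})$.*

*Proof.* We have $|\Omega'|\asymp\delta^{-3}$. By (4.2), we can fix $M$ so large that on every admissible arc
$$\ell(\lambda_2)\text{ has oscillation at least }m\text{ for every }\lambda_2\in[\pi,\,2\pi-2N_0\delta].\tag{4.3}$$
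Next choose $K_1$ so small that, for small $\mu$ and in both ranges of Lemma 4.2,
$$S(2\delta)\le\min\{\sigma,g\}\,\mu/\delta\qquad\text{for }\delta\le2K_1\mu^{1/4}.$$

Lemma 4.2 then applies to the next conjunction of any admissible arc of size $\delta\le2K_1\mu^{1/4}$. The resulting subarc contains an admissible arc of size $\delta'$, where
$$\delta'^2=\delta^2+\tfrac83g\mu/\delta.$$
We repeat this until the size exceeds $2K_1\mu^{1/4}$. Each step takes time $O(1/\delta)=O((\delta'^2-\delta^2)/\mu)$, so the total time is $O(\mu^{-1/2})$.

By (4.3), the last arc contains an orbit with $\ell\in2\pi\mathbb Z$ at the opposition. This point is fixed by $\mathcal R$, so the orbit is symmetric. There $1-|Q|\ge1-a=(1+o(1))\delta>K_1\mu^{1/4}$. ∎

### 4.2 Leaving the neck

We use the normal form of Moser and Rüssmann at a saddle-center [Mos58, Rüs64], as in [Con68, LMS85]. The scaled Hamiltonian is analytic in $\mu^{1/3}$, and the normal form holds on a scaled neighborhood of $L_1$ of uniform size. It provides coordinates $(z_u,z_s,v)\in\mathbb R^2\times\mathbb C$ that depend analytically on $\mu^{1/3}$. In them, $(H-H(L_1))/\mu^{2/3}$ is a function of $z_uz_s$ and $|v|^2$, with positive partial derivatives at the origin. The flow expands $z_u$, contracts $z_s$ and rotates $v$.

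We choose signs so that the positive $z_u$-axis leads to the Earth side. The positive $z_s$-axis then arrives from the lobe. Fix a small $z_*>0$. On the energy level, the *exit section* $\{z_u=z_*\}$ is parametrized by $v$. The unstable manifold of the Lyapunov orbit $\mathcal P=\{z_u=z_s=0\}$ meets it in a circle $|v|=r_c$, where
$$r_c^2\asymp(c-H(L_1))/\mu^{2/3}=O(\mu^{1/3}).$$
The points with $|v|<r_c$ have $z_s>0$. They come from the section $\{z_s=z_*\}$, and hence from the lobe.

**Lemma 4.4.** *Let $c\ge H(L_1)+\mu^{4/3}|\log\mu|^3$. Every circle $|v|=r$ in the exit section with $r_c/2\le r\le r_c$ contains an admissible arc of size $O(\mu^{1/3})$. So does every path that follows the circle $|v|=r_c$ closely enough for a full turn.*

*Proof.* Fix a large $N$. Consider the map from the exit section to $\{\lambda=N\mu^{1/3}\}$, with the latter parametrized by $\zeta/\mu^{1/3}$. By Proposition 3.3, it converges in $C^1$ near $v=0$ to a local diffeomorphism. So the image of $\{|v|\le r_c/2\}$ contains a disk of radius $\asymp r_c$. On the image of $\{|v|\le r_c\}$, the angle $\ell$ has oscillation $o(1)$. By (3.5) and (4.1), we also have there
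$$J(\pi)=\big(\tfrac38b_u^2+O(1/N)+o(1)\big)\mu^{2/3}.\tag{4.4}$$

We claim that $\partial J(\pi)/\partial I\ge\frac12$ on this image, where the derivative is taken at fixed $\ell$. Put $j=I/\mu^{2/3}$ and $\tau=\lambda/\mu^{1/3}\in[N,\pi\mu^{-1/3}]$. The system for $(\ell,j)$ has the Hamiltonian
$$(D+I)/\mu^{1/3}=G_0(j)+G_1(j,\tau)+G_2(j,\ell,\tau).$$
Here $G_0$ is the value for $R=0$, it satisfies $G_0'\asymp1$, and $G_2$ has mean zero in $\ell$. By (2.5),
$$G_1=O(\tau^{-1}),\qquad G_2=O(\tau^{-2}),\qquad\partial_\tau G_2=O(\tau^{-3}),$$
together with their derivatives in $(j,\ell)$. Therefore $\hat\jmath=j+G_2/G_0'$ satisfies $d\hat\jmath/d\tau=O(\tau^{-3})$, together with its first derivatives.

Let $(\hat\jmath_1,\ell_1)$ be a solution of the linearized equations. Then
$$\frac{d\hat\jmath_1}{d\tau}=O(\tau^{-3})\big(|\hat\jmath_1|+|\ell_1|\big),\qquad\frac{d\ell_1}{d\tau}=O(|\hat\jmath_1|)+O(\tau^{-2})|\ell_1|.$$
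Start with a unit variation of $j$ and with $\ell_1=0$. As long as $|\hat\jmath_1|\le2$, we get $\ell_1=O(\tau)$ and hence $\hat\jmath_1=1+O(1/N)$. So this holds on the whole interval. The variation of $j$ is $\hat\jmath_1+O(1/\tau)$, and the claim follows.

Thus $J(\pi)$ has no critical point on $\{|v|\le r_c\}$, and its oscillation on $\{|v|\le r_c/2\}$ is at least a constant times $r_c\mu^{2/3}$. Its extrema on a disk lie on the boundary, so the same bound holds on each circle in the statement. By assumption, $r_c\mu^{2/3}$ is at least a constant times $\mu|\log\mu|^{3/2}$. This is much larger than $S(\delta)=O(\mu|\log\mu|)$. Since $b_u>2.89$, formula (4.4) shows that the size exceeds $2.88\mu^{1/3}$ for large $N$. The last assertion follows by continuity. ∎

### 4.3 The existence of deep transit orbits

In the next three corollaries we assume
$$H(L_1)+\mu^{4/3}|\log\mu|^3\le c<H(L_2).$$

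**Corollary 4.5.** *There is a symmetric orbit that leaves the lobe, reaches depth $K_1\mu^{1/4}$ and returns to the lobe in time $O(\mu^{-1/2})$. Every orbit needs at least a constant times $\mu^{-1/2}$ to get from the lobe to this depth.*

*Proof.* Apply Lemma 4.4 and Proposition 4.3 to the circle $|v|=r_c/2$. These orbits cross the neck in time $O(|\log\mu|)$. The return follows by symmetry.

Conversely, put $t_*=K_1\mu^{1/4}$. By (2.7), an orbit that crosses $t_*/64\le1-|Q|\le t_*$ stays in $\mathcal U$ with $D\asymp\mu^{1/4}$, and it changes $J$ by $\asymp\mu^{1/2}$. One period in $\lambda$ takes time $\asymp\mu^{-1/4}$. It changes $J$ by $O(\mu^{3/4})$, by (2.4) and (2.5). ∎

To close up such orbits we need a return from the Moon side. We use [LS26, Theorem 1.2]. It states that for small $\mu$ and $H(L_1)<c<H(L_2)$, on each side of the neck, either the stable and unstable branches of $\mathcal P$ coincide, or that side contains transverse homoclinic orbits to $\mathcal P$ and a compact invariant set of positive topological entropy.

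**Corollary 4.6.** *There are infinitely many symmetric periodic orbits of energy $c$ that meet the lobe and have depth greater than $K_1\mu^{1/4}$.*

*Proof.* Let $\mathcal S^s$ be the section $\{z_s=z_*\}$ on the Moon side, and let $\mathcal S^u=\mathcal R(\mathcal S^s)$. The stable and unstable branches on the Moon side cut these sections in circles $C^s$ and $C^u$. We first find a path in $\mathcal S^s$ that lies inside $C^s$, ends on $C^s$, and consists of symmetric orbits.

Suppose that there is a transverse homoclinic orbit on the Moon side. The curve $\operatorname{Fix}\mathcal R$ crosses $\mathcal P$ transversally to both invariant manifolds, because $\mathcal R$ interchanges them. The half of this curve on the Moon side flows to a spiral in $\mathcal S^u$ that accumulates on all of $C^u$. Following the homoclinic orbit, pieces of this spiral cross $C^s$. This gives the path.

Suppose instead that the branches coincide. Then the flow defines an area-preserving map $\Psi$ from a neighborhood of $C^u$ to a neighborhood of $C^s$. It sends $C^u$ onto $C^s$ and respects their orientations induced by $\mathcal P$. By reversibility, $\mathcal R\circ\Psi$ is an anti-symplectic involution, and it reverses the orientation of $C^u$. So it has a fixed point on $C^u$, and a curve of fixed points crosses $C^u$ there. These points lie on symmetric orbits, and $\Psi$ gives the path.

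Now follow the path through the neck. The passage time tends to infinity towards its endpoint, and $v$ rotates meanwhile. So its image in the exit section spirals towards $|v|=r_c$ from inside. By Lemma 4.4 and Proposition 4.3, each sufficiently late turn contains an orbit that meets $\operatorname{Fix}\mathcal R$ again, at depth greater than $K_1\mu^{1/4}$. An orbit that meets $\operatorname{Fix}\mathcal R$ at two different times is periodic. A periodic orbit meets the exit section in finitely many points, so we obtain infinitely many distinct orbits. ∎

The same construction decides the alternative of [LS26] on the Earth side. For comparable energies this was found in [LMS85] with numerical input.

**Corollary 4.7.** *The Lyapunov orbit has a symmetric homoclinic orbit of depth greater than $K_1\mu^{1/4}$. Its branches on the Earth side do not coincide, so that side contains transverse homoclinic orbits and has positive topological entropy.*

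*Proof.* Apply Proposition 4.3 to the circle $|v|=r_c$. A symmetric orbit in the unstable manifold is homoclinic. By (4.3), the first two admissible arcs of the construction also contain symmetric homoclinic orbits. These wind once and three times around the Earth. If the branches coincided, they would form a single circle of homoclinic orbits, all with the same winding number. ∎

Finally, we treat energies arbitrarily close to the first critical value.

**Corollary 4.8.** *Let $\epsilon>0$. For small $\mu_*$, the interval $[\mu_*,(1+\epsilon)\mu_*]$ contains a nonempty open set of mass ratios $\mu$ with the following property. For every $c>H(L_1)$ sufficiently close to $H(L_1)$, some orbit from the lobe has depth greater than $K_1\mu^{1/4}$.*

*Proof.* Consider the unstable orbit of $L_1$ on the Earth side, and regard $\mu$ as the parameter of an arc. Since $N$ is arbitrary in (4.4), we have $J(\pi)=(\frac38b_u^2+o(1))\mu^{2/3}$. So $J(\pi)$ has oscillation much larger than $S$. We choose a subarc on which it has oscillation $S$. There $\mu$ varies only by a factor $1+o(1)$, so $\ell(N\mu_*^{1/3})$ has oscillation $o(1)$ and the subarc is admissible.

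Such a variation of $\mu$ is harmless in Section 4.1. Lemma 4.1 concerns single orbits, and $\Omega$ does not depend on $\mu$. In Lemma 4.2 the variation is absorbed by the errors $o(1)$. So Proposition 4.3 gives a mass ratio for which the unstable orbit of $L_1$ has depth greater than $K_1\mu^{1/4}$. This is an open condition on $\mu$.

For such $\mu$, the disk $|v|<r_c$ shrinks to this orbit as $c$ decreases to $H(L_1)$. The claim follows from continuous dependence on initial conditions. ∎

**Remark 4.9.** We do not know whether the lower bound holds for every small $\mu$ throughout the window $0<c-H(L_1)<\mu^{4/3}|\log\mu|^3$. There the tube of transit orbits is too thin for Lemma 4.4. We also make no claim about how close these orbits come to the Moon inside the lobe, or about primaries of comparable mass.
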